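\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
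\newcommand{\uc}{\underline{c}}
\newcommand{\LM}{L_{\C}(\M)}
\newcommand{\dia}{(\diamondsuit)}
\newcommand{\diaO}{(\diamondsuit)_{\sO}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Exact Criteria for Algebras over Colored Operads]{Exact Criteria for Model Structures and Bousfield Localization of Algebras over Colored Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebras over an arbitrary colored operad inherit a semi-model structure if and only if the free algebra functor preserves weak equivalences between cofibrant objects. In that case a left Bousfield localization, monoidal or not, preserves the algebras if and only if the free algebra functor preserves local equivalences between cofibrant objects, and this can be tested on the maps being inverted. We also give exact criteria for full model structures. Our main hypothesis is a gluing condition on the base category. It holds for spaces, simplicial presheaves, symmetric spectra, and chain complexes over any commutative ring, and it is inherited by all left Bousfield localizations. Both main theorems are false without it, and for chain complexes in an abelian category with exact tensor product it is equivalent to the first of them. As an application, an operad in vector spaces over any field has a transferred semi-model category of differential graded algebras exactly when it is $\Sigma$-cofibrant.
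\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homotopy theory of algebras over an operad usually begins with a transfer. A map of algebras is declared to be a weak equivalence or a fibration if its underlying map is one, and the operad is called \emph{admissible} or \emph{semi-admissible} if the result is a model or a semi-model category. The same question, asked in a left Bousfield localization, governs whether localization preserves algebra structures. There is an evident obstruction: a semi-model structure forces the free algebra functor to preserve weak equivalences between cofibrant objects. This is what excludes commutative differential graded algebras in positive characteristic. Our aim is to show that in the usual model categories there is no other obstruction to semi-admissibility, whatever the operad.

Many sufficient conditions are known \cite{hinich,spitzweck,bm,fresse,harper}. White and Yau \cite{wy} prove semi-admissibility for $\Sigma$-cofibrant colored operads, semi-admissibility for entrywise cofibrant ones under a condition $(\clubsuit)$ on the model category $\M$, and admissibility for all of them under a condition $(\spadesuit)$. Pavlov and Scholbach \cite{ps-operads} obtain admissibility of all operads from symmetric h-monoidality, and Carmona \cite{carmona} gives a uniform treatment through enveloping operads. For a localization $\LM$, White and Yau prove preservation of algebras when $\LM$ is monoidal and satisfies the same conditions as $\M$. In \cite[Section 7.4]{wy} they leave open the problem of finding a checkable criterion. There are criteria for monoidal localizations in the case of commutative monoids \cite{white} and in the presence of symmetric flatness \cite{ps-powers}. Batanin and White \cite{bw} show that preservation of the algebras over a monad implies that the monad preserves local equivalences between cofibrant objects, and they prove a partial converse. The converse holds for localizations of ordinary categories \cite{crt}.

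We replace these sufficient conditions by necessary and sufficient ones. Assume that $\M$ satisfies Convention \ref{conv} and the gluing condition $\dia$ of Definition \ref{def:diamond}. This condition is essentially the non-acyclic half of symmetric h-monoidality. Unlike $(\spadesuit)$, it holds for chain complexes over every commutative ring, and it passes to every localization. For an arbitrary colored operad $\sO$ we prove the following.
\begin{itemize}
\item $\sO$ is semi-admissible if and only if $\sO\circ-$ preserves weak equivalences between cofibrant objects (Theorem \ref{thm:semi}).
\item If $\sO$ is semi-admissible, then $L_\C$ preserves $\sO$-algebras if and only if $\sO\circ(f\amalg G)$ is a local equivalence for each $f\in\C$ and each finite coproduct $G$ of domains and codomains of generating cofibrations (Theorem \ref{thm:pres}). The localization need not be monoidal.
\end{itemize}
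The second statement gives the full converse to the implication of Batanin and White for operadic monads, and it supplies the criterion sought in \cite{wy}. There are corresponding results for full model structures. In particular, the weak form of $(\spadesuit)$ is necessary as well as sufficient for all operads to be admissible (Corollary \ref{cor:all}).

One would like these two statements to hold in every monoidal model category. We show that neither does. The first fails in a combinatorial monoidal model category in which all objects are cofibrant. In fact, for chain complexes in a Grothendieck category with exact tensor product, it holds for all operads if and only if $\dia$ does (Theorem \ref{thm:sharp}). The second fails for modules over a monoid, even when $\M$ satisfies $(\spadesuit)$ and the localization is monoidal (Theorem \ref{thm:counter}).

Section \ref{sec:prelim} fixes notation and recalls the filtration of \cite{wy}. In Section \ref{sec:pushouts} we use it to write a pushout along a free map as a homotopy colimit of coproducts with free algebras. Section \ref{sec:model} contains the criteria for (semi-)model structures, Section \ref{sec:pres} the criteria for preservation, and Section \ref{sec:sharp} the counterexamples. In Section \ref{sec:app} we verify $\dia$ in the standard examples and classify the semi-admissible operads with zero differential in chain complexes over any commutative ring.

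\section{Preliminaries}\label{sec:prelim}

Throughout, $\M$ is a cofibrantly generated model category with a closed symmetric monoidal structure $(\otimes,\one)$. Its generating cofibrations and trivial cofibrations are $I$ and $J$. The pushout product axiom is not assumed unless we say that $\M$ is a \emph{monoidal model category}.

\subsection{Model Categories}

For a map $i:X\to Y$, write $i^{\square n}:Q^n(i)\to Y^{\otimes n}$ for the iterated pushout product. Here $Q^n(i)$ is the colimit of the punctured $n$-cube. A \textbf{symmetric cell} is a map of the form
\[
W\otimes_{\Sigma_n}i^{\square n},\qquad n\geq1,\quad W\in\M^{\Sigma_n^{\mathrm{op}}},\quad i\text{ a cofibration}.
\]
Every cofibration is a symmetric cell. By the $Q$-construction of \cite[Section 4.3]{wy}, the map $W\otimes_{\Sigma_n}i^{\otimes n}$ is a composite of $n$ maps. The $q$th is a pushout of
\begin{equation}\label{eq:Q}
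\bigl(W\otimes_{\Sigma_{n-q}}X^{\otimes(n-q)}\bigr)\otimes_{\Sigma_q}i^{\square q},
\end{equation}
and the last is $W\otimes_{\Sigma_n}i^{\square n}$ itself.

\begin{convention}\label{conv}
The maps in $I$ have cofibrant domains. Every object is small relative to transfinite compositions of pushouts of symmetric cells; this is automatic if $\M$ is combinatorial.
\end{convention}

The next lemma is due to Barwick \cite{barwick} in the combinatorial case. We always choose $J$ as it allows.

\begin{lemma}\label{lem:J}
The set $J$ can be chosen to consist of maps with cofibrant domains.
\end{lemma}

\begin{proof}
Consider a square from a map $S\to D$ in $I$ to a weak equivalence $X\to Y$. Factor $S\to X$ as a cofibration $S\to X'$ followed by a trivial fibration. Factor $X'\amalg_SD\to Y$ in the same way, through an object $Y'$. The square factors through $X'\to Y'$, which is a trivial cofibration between cofibrant objects.

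Now run the small object argument on $j\in J$, attaching the maps $X'\to Y'$ in place of the maps $S\to D$. The right-hand factor is a weak equivalence at every stage, and eventually it is a trivial fibration. Hence $j$ is a retract of a cell complex on a set of trivial cofibrations with cofibrant domains. Take the union of these sets over all $j$.
\end{proof}

We call a cocone in $\M$ a \emph{homotopy colimit} if it becomes a colimit in the $\infty$-category obtained by inverting the weak equivalences. This agrees with the model categorical notion \cite[Section 7.9]{cisinski}.

\subsection{Algebras over Colored Operads}

Let $\sO$ be a $\fC$-colored operad in $\M$, with entries $\sO\binom{d}{\uc}$ for $\uc=(c_1,\dots,c_n)$. Write
\[
F:\M^{\fC}\rightleftarrows\Alg(\sO):U
\]
for the free-forgetful adjunction, so that $UF=\sO\circ-$. The functor $U$ preserves filtered colimits. For a color $c$, let $F_c:\M\to\Alg(\sO)$ be left adjoint to $A\mapsto A_c$. Write $tc$ for the profile consisting of $t$ copies of $c$.

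The following filtration goes back to \cite{em,harper}. The colored form is from \cite[Sections 4.3 and 5.1]{wy}.

\begin{proposition}\label{prop:filt}
There is a functor $A\mapsto\sO_A$ from $\sO$-algebras to $\fC$-colored symmetric sequences with the following properties, for all colors $c$ and $d$.
\begin{enumerate}
\item There is a natural isomorphism
\[
(A\amalg F_cY)_d\cong A_d\amalg\coprod_{t\geq1}\sO_A\tbinom{d}{tc}\otimes_{\Sigma_t}Y^{\otimes t}.
\]
\item Let $i:X\to Y$ be a map in $\M$, and let $B$ be the pushout of $F_ci$ along a map $F_cX\to A$. Then $A_d\to B_d$ is the composite of a sequence $A_d=B^0\to B^1\to\cdots$ given by pushouts
\[
\xymatrix{
\sO_A\binom{d}{tc}\otimes_{\Sigma_t}Q^t(i)\ar[r]\ar[d]&B^{t-1}\ar[d]\\
\sO_A\binom{d}{tc}\otimes_{\Sigma_t}Y^{\otimes t}\ar[r]&B^t.}
\]
For fixed $i$, these are natural in the algebra $A$ under $F_cX$.
\end{enumerate}
\end{proposition}

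\begin{definition}
A \textbf{test object} is an object of $\M^{\fC}$ which is a finite, possibly empty, coproduct of domains and codomains of maps in $I$, each placed in some color.
\end{definition}

\subsection{Semi-Model Categories}\label{subsec:semi}

Weak equivalences and fibrations of algebras are created by $U$. Cofibrations are defined by lifting against trivial fibrations. We call $\sO$ \textbf{admissible} if these classes form a model structure. We call it \textbf{semi-admissible} if they form a semi-model structure \cite[Section 2.2]{wy}. This means that the lifting axiom for trivial cofibrations, and the factorization into a trivial cofibration and a fibration, are required only for maps with cofibrant domain.

Let $FI$ and $FJ$ be the sets of maps $F_ci$ and $F_cj$ with $c\in\fC$, $i\in I$ and $j\in J$. They permit the small object argument, by Convention \ref{conv} and Proposition \ref{prop:filt}. So for every $\sO$, the cofibrant algebras are the retracts of $FI$-cell complexes. We use three standard facts \cite{spitzweck}, \cite[Section 12.1]{fresse}.
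\begin{enumerate}
\item[(S1)] If every relative $FJ$-cell complex (resp., every one with cofibrant domain) is a weak equivalence, then $\sO$ is admissible (resp., semi-admissible).
\item[(S2)] If $\sO$ is semi-admissible, then a map with cofibrant domain and the left lifting property against fibrations is a weak equivalence. By Ken Brown's lemma, $K\mapsto A\amalg FK$ then preserves weak equivalences between cofibrant objects whenever $A$ is cofibrant. So does any left adjoint from a model category to $\Alg(\sO)$ whose right adjoint preserves fibrations and trivial fibrations.
\item[(S3)] If $\sO$ is semi-admissible and $K$ is cofibrant, then there is a natural bijection $[FK,Z]\cong[K,UZ]$ between sets of morphisms in the homotopy categories.
\end{enumerate}

\section{Homotopical Analysis of Pushouts}\label{sec:pushouts}

In this section we introduce the gluing condition and use it to reduce questions about pushouts of algebras to questions about free algebras.

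\subsection{Gluing Classes}

\begin{definition}\label{def:diamond}
A \textbf{gluing class} is a class $\cH$ of maps in $\M$ which contains the cofibrations, is closed under pushout and transfinite composition, and has two further properties.
\begin{enumerate}
\item[(G1)] Every pushout along a map in $\cH$ is a homotopy pushout.
\item[(G2)] The colimit of every continuous chain with successor maps in $\cH$ is a homotopy colimit.
\end{enumerate}
We consider the following conditions on $\M$, the second of which depends on an operad $\sO$.
\begin{quote}
$\dia$: Some gluing class contains all symmetric cells.

\smallskip
\noindent $\diaO$: Some gluing class contains the maps $\sO_A\binom{d}{tc}\otimes_{\Sigma_t}i^{\square t}$ for all cofibrant algebras $A$, all cofibrations $i$ with cofibrant domain, all colors $c,d$, and all $t\geq1$.
\end{quote}
\end{definition}

Condition $\dia$ implies $\diaO$ for every $\sO$. The weak equivalences in a gluing class are closed under pushout and transfinite composition. Under $\diaO$, Proposition \ref{prop:filt} shows that a pushout of $F_ci$ along a map to a cofibrant algebra lies in $\cH$ in each color, for $i$ as in the definition. Under $\dia$ this holds for all algebras and all cofibrations $i$.

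\begin{remark}
Property (G1) is modeled on the h-cofibrations of Batanin and Berger \cite{bb}. Symmetric h-monoidality \cite{ps-powers} asks that symmetric cells be h-cofibrations, and also that they be weak equivalences when $i$ is a trivial cofibration. Condition $\dia$ makes no demand of the second kind.
\end{remark}

\begin{example}\label{ex:cof}
Let $\M$ be a left proper monoidal model category. The cofibrations form a gluing class \cite[13.5.4 and 17.9.3]{hirschhorn}. The maps in $\diaO$ are cofibrations if $\sO$ is $\Sigma$-cofibrant \cite[Section 5.4]{wy}, and also if $\sO$ is entrywise cofibrant and $\M$ satisfies $(\clubsuit)$ \cite[Section 6.2]{wy}. So $\diaO$ holds in both of these settings. Examples of $\dia$ are given in Proposition \ref{prop:examples}.
\end{example}

\subsection{The Bar Resolution of a Pushout}

Fix a map $i:X\to Y$ in $\M$ and a map of algebras $F_cX\to A$. The two-sided bar construction for the coproduct is the simplicial algebra
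\[
B_n(A,i)=A\amalg(F_cX)^{\amalg n}\amalg F_cY .
\]
It is augmented over $B_{-1}(A,i)=A\amalg_{F_cX}F_cY$. Such bar constructions are a familiar tool for cell algebras in topology; see \cite[Chapter VII]{ekmm}. The point of the next result is that no homotopical assumption is made on the free algebra functor.

\begin{proposition}\label{prop:bar}
Suppose $i$ is a cofibration. Assume either $\dia$, or that $\diaO$ holds and $A$ and $X$ are cofibrant. Then in each color, $B_{-1}(A,i)$ is the homotopy colimit of $B_\bullet(A,i)$.
\end{proposition}

\begin{proof}
Call an augmented simplicial object of $\M$ a \emph{resolution} if it is a homotopy colimit cocone. Let $A_\bullet=B_\bullet(A,\id_X)$, so that $A_{-1}=A$. This augmented simplicial algebra has an extra degeneracy. Hence every functor $\Alg(\sO)\to\M$ takes it to a resolution \cite[6.1.3.16]{lurie}. If $A$ and $X$ are cofibrant, so is each $A_n$.

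The last summand defines a map from the constant object $F_cX$ to $A_\bullet$, compatible with faces, degeneracies and the augmentation. For all $n\geq-1$ we have
\[
B_n(A,i)=A_n\amalg_{F_cX}F_cY.
\]
Fix a color $d$ and apply Proposition \ref{prop:filt}(2) in each degree $n\geq -1$. By naturality we obtain augmented simplicial objects $B^0_\bullet\to B^1_\bullet\to\cdots$ with colimit $B_\bullet(A,i)_d$. Here $B^t_\bullet$ is the pushout of
\[
\sO_{A_\bullet}\tbinom{d}{tc}\otimes_{\Sigma_t}Y^{\otimes t}\longleftarrow
\sO_{A_\bullet}\tbinom{d}{tc}\otimes_{\Sigma_t}Q^t(i)\longrightarrow B^{t-1}_\bullet .
\]
The object $B^0_\bullet$ and the first two objects in this span are obtained by applying functors $\Alg(\sO)\to\M$ to $A_\bullet$. They are therefore resolutions. The attaching map need not respect the extra degeneracy, and we do not need it to.

By (G1), the pushout is a homotopy pushout in each degree. Since homotopy colimits commute, induction on $t$ shows that each $B^t_\bullet$ is a resolution. By (G2), the colimit over $t$ is a homotopy colimit in each degree, so it too is a resolution.
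\end{proof}

\subsection{Coproducts with Free Maps}

We draw two consequences. The first passes from free algebras to cofibrant algebras, and the second from coproducts to pushouts.

\begin{lemma}\label{lem:test}
Assume $\diaO$. Let $f:K\to K'$ be a map between cofibrant objects of $\M$, and let $c$ be a color. Suppose $FG\amalg F_cf$ is a weak equivalence for every test object $G$. Then $A\amalg F_cf$ is a weak equivalence for every cofibrant algebra $A$.
\end{lemma}

\begin{proof}
Call a cofibrant algebra $A$ \emph{good} if $A\amalg FG\amalg F_cf$ is a weak equivalence for every test object $G$. The initial algebra is good, and retracts of good algebras are good. It suffices to show that $FI$-cell complexes are good.

Suppose $A$ is good and $B=A\amalg_{F_eX}F_eY$, where $i:X\to Y$ is in $I$ and $e$ is a color. By Proposition \ref{prop:bar}, the map $B\amalg FG\amalg F_cf$ is in each color the homotopy colimit of
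\[
B_\bullet(A\amalg FG\amalg F_cK,\,i)\longrightarrow B_\bullet(A\amalg FG\amalg F_cK',\,i).
\]
In degree $n$ this is $A\amalg FG'\amalg F_cf$, where $G'$ is the coproduct of $G$ with $X^{\amalg n}\amalg Y$ placed in color $e$. As $G'$ is a test object, this map is a weak equivalence. So $B$ is good.

At a limit ordinal, let $(A_\alpha)$ be the chain of earlier stages. In each color, $A_\alpha\amalg FG\amalg F_cK$ and $A_\alpha\amalg FG\amalg F_cK'$ are continuous chains with successor maps in $\cH$. By (G2), the colimit of the $A_\alpha$ is good.
\end{proof}

\begin{lemma}\label{lem:pushout}
Assume $\diaO$. Let $j:X\to Y$ be a cofibration with cofibrant domain, and let $c$ be a color. Suppose $A\amalg F_cj$ is a weak equivalence for every cofibrant algebra $A$. Then every pushout of $F_cj$ along a map to a cofibrant algebra is a weak equivalence. Under $\dia$, the same holds with ``cofibrant algebra'' replaced by ``algebra'' in both places.
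\end{lemma}

\begin{proof}
By Proposition \ref{prop:bar}, the map $A\to A\amalg_{F_cX}F_cY$ is in each color the homotopy colimit of $B_\bullet(A,\id_X)\to B_\bullet(A,j)$. In degree $n$ this is $\bigl(A\amalg(F_cX)^{\amalg n}\bigr)\amalg F_cj$, a weak equivalence by hypothesis.
\end{proof}

\section{Model Structures on Algebras over Colored Operads}\label{sec:model}

We first treat one operad at a time and then all operads together.

\subsection{A Single Colored Operad}

\begin{theorem}\label{thm:semi}
Let $\sO$ be a $\fC$-colored operad in $\M$, and assume $\dia$ or just $\diaO$. The following are equivalent.
\begin{enumerate}
\item $\sO$ is semi-admissible.
\item $\sO\circ-$ preserves weak equivalences between cofibrant objects of $\M^{\fC}$.
\item $FG\amalg F_cj$ is a weak equivalence for all $j\in J$, all colors $c$, and all test objects $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
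By (S2), (1) implies (2). The map in (3) is the image under $F$ of a trivial cofibration between cofibrant objects, so (2) implies (3).

Assume (3). By Lemmas \ref{lem:test} and \ref{lem:pushout}, a pushout of a map in $FJ$ along a map to a cofibrant algebra is a weak equivalence. It lies in $\cH$ in each color, and its codomain is cofibrant. By (G2) and transfinite induction, every relative $FJ$-cell complex with cofibrant domain is a weak equivalence. Now (S1) gives (1).
\end{proof}

\begin{theorem}\label{thm:full}
Assume $\dia$. A colored operad $\sO$ is admissible if and only if $A\amalg F_cj$ is a weak equivalence for all algebras $A$, all colors $c$, and all $j\in J$.
\end{theorem}

\begin{proof}
The map $A\amalg F_cj$ is a pushout of $F_cj$, so the condition is necessary. Conversely, the last sentence of Lemma \ref{lem:pushout} and (G2) show that all relative $FJ$-cell complexes are weak equivalences. Apply (S1).
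\end{proof}

\begin{remark}
For chain complexes, a condition of the form in Theorem \ref{thm:full} was used by Hinich \cite{hinich}. Condition (3) of Theorem \ref{thm:semi} involves only free algebras on finite coproducts of generators. It refers neither to the sequences $\sO_A$ nor to attaching maps.
\end{remark}

\subsection{All Colored Operads}

For $W\in\M^{\Sigma_n^{\mathrm{op}}}$ with $n\geq1$, let $\sP_W$ be the operad with colors $a,b$ whose only operations other than identities are given by $\sP_W\binom{b}{na}=W$. For this operad,
\begin{equation}\label{eq:PW}
(F_aX)_b=W\otimes_{\Sigma_n}X^{\otimes n}.
\end{equation}

Assume $\dia$. If $Y$ is cofibrant and $t\geq 1$, then $\varnothing\to W\otimes_{\Sigma_t}Y^{\otimes t}$ is a symmetric cell. So by (G1) and (G2), the coproduct in Proposition \ref{prop:filt}(1) is a homotopy coproduct. Hence, for a map $f$ between cofibrant objects:
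\begin{equation}\label{eq:sum}
\parbox{0.8\textwidth}{if $W\otimes_{\Sigma_t}f^{\otimes t}$ is a weak equivalence for all $t\geq 1$ and all $W$, then so is $A\amalg F_cf$, for every operad, algebra $A$, and color $c$.}
\end{equation}

\begin{corollary}\label{cor:all}
Assume $\dia$. The following are equivalent.
\begin{enumerate}
\item Every colored operad is admissible.
\item Every $2$-colored operad is semi-admissible.
\item $W\otimes_{\Sigma_n}j^{\otimes n}$ is a weak equivalence for all $n\geq1$, all $W$, and all $j\in J$.
\item $W\otimes_{\Sigma_n}j^{\square n}$ is a weak equivalence for all $n\geq1$, all $W$, and all trivial cofibrations $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by \eqref{eq:PW} and (S2). Theorem \ref{thm:full} and \eqref{eq:sum} show that (3) implies (1). Since weak equivalences in $\cH$ are closed under pushout, (4) implies (3) by \eqref{eq:Q}.

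Assume (1). By \eqref{eq:PW}, the map $W\otimes_{\Sigma_n}j^{\otimes n}$ is a weak equivalence for every trivial cofibration $j$. We prove (4) by induction on $n$, as in \cite{gg} and \cite[Section 8.2]{wy}. The first $n-1$ maps in the factorization \eqref{eq:Q} are weak equivalences by the inductive hypothesis. The last is then a weak equivalence by 2-out-of-3.
\end{proof}

\begin{remark}
Condition $(\spadesuit)$ of \cite[Theorem 6.1.1]{wy} asks that the maps in (4) be trivial cofibrations. That the weaker condition (4) suffices is known \cite[Section 6.1]{wy}, \cite{ps-operads}. The corollary shows that it is also necessary.
\end{remark}

\section{Preservation of Algebras Under Bousfield Localization}\label{sec:pres}

In this section we apply Theorem \ref{thm:semi} inside a localization. This is possible for an arbitrary localization because the theorem does not use the pushout product axiom.

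\subsection{Bousfield Localization}

Let $\C$ be a set of cofibrations between cofibrant objects of $\M$. As in \cite{wy}, we assume that the left Bousfield localization $\LM$ exists and is cofibrantly generated. Its weak equivalences and fibrant objects are called \emph{local equivalences} and \emph{local objects}.

The two model structures have the same cofibrations and trivial fibrations. They therefore have the same symmetric cells, test objects and cofibrant algebras, and $\LM$ satisfies Convention \ref{conv}. Localization preserves homotopy colimits, so a gluing class for $\M$ is a gluing class for $\LM$. Thus \emph{$\dia$ and $\diaO$ pass from $\M$ to $\LM$.}

\begin{definition}
We say that $L_\C$ \textbf{preserves $\sO$-algebras} if there are a functor $E\mapsto\widetilde E$ from cofibrant algebras to algebras and a natural map of algebras $r_E:E\to\widetilde E$ with the following property. In each color, $r_E$ is a local equivalence whose target is weakly equivalent in $\M$ to a local object.
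\end{definition}

This is the second condition in the definition of preservation in \cite[Section 7.2]{wy}, including its naturality requirement. The first condition there follows by cofibrant replacement.

\subsection{Preservation of Operadic Algebras}

\begin{theorem}\label{thm:pres}
Let $\sO$ be a $\fC$-colored operad which is semi-admissible in $\M$, and assume $\dia$ or just $\diaO$. The following are equivalent.
\begin{enumerate}
\item $L_\C$ preserves $\sO$-algebras.
\item $\sO$ is semi-admissible in $\LM$.
\item $\sO\circ-$ preserves local equivalences between cofibrant objects of $\M^{\fC}$.
\item $FG\amalg F_cf$ is a local equivalence for all $f\in\C$, all colors $c$, and all test objects $G$.
\end{enumerate}
\end{theorem}

The implications $(2)\Rightarrow(1)\Rightarrow(3)$ are known in essence \cite{wy,bw,crt}. The new content is the return from (3), and even from (4). It uses the following standard description of local equivalences, which we prove in the form we need.

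\begin{lemma}\label{lem:sat}
Let $\cS$ be a class of maps between cofibrant objects of $\M$ which satisfies 2-out-of-3 and contains $\C$ and all weak equivalences between cofibrant objects. Suppose the cofibrations in $\cS$ are closed under transfinite composition and under pushout along maps to cofibrant objects. Then $\cS$ contains all local equivalences between cofibrant objects.
\end{lemma}

\begin{proof}
After intersecting, we may assume that $\cS$ consists of local equivalences. For $f\in\C$ define cofibrations $f_n:X_n\to Y_n$ as follows. Put $f_0=f$, and factor the fold map of $f_n$ as a cofibration
\[
f_{n+1}:Y_n\amalg_{X_n}Y_n\longrightarrow Y_{n+1}
\]
followed by a trivial fibration. The inclusion $Y_n\to Y_n\amalg_{X_n}Y_n$ is a pushout of $f_n$, and its composite with $f_{n+1}$ is a weak equivalence. So each $f_n$ is in $\cS$.

Let $Z$ be fibrant, and suppose every map $X_n\to Z$ extends over $Y_n$. Then each $\map(f_n,Z)$ is surjective on $\pi_0$. Also $\map(f_{n+1},Z)$ is the homotopy diagonal of $\map(f_n,Z)$. A map of spaces which is surjective on $\pi_0$, together with all of its iterated diagonals, has contractible homotopy fibers. Hence $\map(f,Z)$ is a weak equivalence.

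The small object argument on $J$ and all the $f_n$ therefore gives a natural map $X\to RX$ with $RX$ local. For cofibrant $X$ it is a cofibration in $\cS$. If $g$ is a local equivalence between cofibrant objects, then $Rg$ is a local equivalence between local objects, hence a weak equivalence. So $g\in\cS$ by 2-out-of-3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
$(2)\Rightarrow(1)$. Let $r_E$ be functorial fibrant replacement in the semi-model structure transferred from $\LM$.

$(1)\Rightarrow(3)$. Let $g:X\to Y$ be a local equivalence between cofibrant objects of $\M^{\fC}$. We work in the homotopy category of the semi-model structure transferred from $\M$. By (S3), the map $(Fg)^*:[FY,Z]\to[FX,Z]$ is bijective for $Z=\widetilde{FX}$ and for $Z=\widetilde{FY}$. So there is $s:FY\to\widetilde{FX}$ with $s\circ Fg=r_{FX}$. Put $t=\widetilde{Fg}$. Naturality gives $t\circ s\circ Fg=r_{FY}\circ Fg$, and hence $t\circ s=r_{FY}$. Both $s\circ Fg$ and $t\circ s$ become invertible in the homotopy category of $\LM^{\fC}$. Therefore so do $s$ and $Fg$.

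$(3)\Rightarrow(4)$. The map in (4) is the image under $F$ of a local equivalence between cofibrant objects.

$(4)\Rightarrow(2)$. Let $\cS$ be the class of maps $g$ between cofibrant objects of $\M$ such that $A\amalg F_cg$ is a local equivalence for all cofibrant algebras $A$ and all colors $c$. It satisfies 2-out-of-3. It contains $\C$, by Lemma \ref{lem:test} applied in $\LM$. It contains the weak equivalences between cofibrant objects, by (S2).

Let $g$ be a cofibration in $\cS$, and let $g'$ be its pushout along a map to a cofibrant object $Z$. Then $A\amalg F_cg'$ is a pushout of $F_cg$ along a map to the cofibrant algebra $A\amalg F_cZ$. So $g'\in\cS$ by Lemma \ref{lem:pushout} applied in $\LM$. The maps $A\amalg F_cg$ lie in $\cH$ in each color, so (G2) gives closure under transfinite composition.

By Lemma \ref{lem:sat}, $\cS$ contains the generating trivial cofibrations of $\LM$, chosen as in Lemma \ref{lem:J}. Taking $A=FG$, we see that condition (3) of Theorem \ref{thm:semi} holds in $\LM$.
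\end{proof}

\begin{remark}
The test objects in (4) cannot be omitted. Consider the operad generated by one binary operation whose two inputs and output have three different colors. Each $F_cf$ is just $f$, whereas (4) also requires $f\otimes K$ to be a local equivalence for each domain or codomain $K$ of a map in $I$. This is the condition that appears in White's characterization of monoidal localizations \cite{white}.
\end{remark}

\begin{corollary}\label{cor:presall}
Assume $\dia$, and suppose every colored operad is admissible in $\M$. The following are equivalent.
\begin{enumerate}
\item $L_\C$ preserves the algebras over every colored operad.
\item Every colored operad is admissible in $\LM$.
\item $W\otimes_{\Sigma_n}f^{\otimes n}$ is a local equivalence for all $f\in\C$, all $n\geq1$, and all $W\in\M^{\Sigma_n^{\mathrm{op}}}$.
\end{enumerate}
If symmetric cells are cofibrations, these conditions hold if and only if $\LM$ satisfies $(\spadesuit)$.
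\end{corollary}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{thm:pres} and Corollary \ref{cor:all}, the latter applied in $\LM$. Theorem \ref{thm:pres} for $\sP_W$ and \eqref{eq:PW} show that (1) implies (3). Conversely, (3) gives condition (4) of Theorem \ref{thm:pres}, by \eqref{eq:sum} in $\LM$. The last assertion is Corollary \ref{cor:all}(4) in $\LM$.
\end{proof}

\section{Necessity of a Gluing Condition}\label{sec:sharp}

We now show that Theorems \ref{thm:semi} and \ref{thm:pres} become false if the gluing condition is replaced by the usual axioms for a monoidal model category.

\subsection{Semi-Model Structures}

Let $\cA$ be a Grothendieck abelian category with a closed symmetric monoidal structure whose tensor product is exact. Give $\Ch(\cA)$ the injective model structure \cite{beke}, with monomorphisms as cofibrations and quasi-isomorphisms as weak equivalences. It is combinatorial and all objects are cofibrant. Exactness of the tensor product makes it a monoidal model category.

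\begin{theorem}\label{thm:sharp}
For $\M=\Ch(\cA)$, the following are equivalent.
\begin{enumerate}
\item $\M$ satisfies $\dia$.
\item Every colored operad whose free algebra functor preserves weak equivalences is semi-admissible.
\item Every symmetric cell is a monomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The monomorphisms form a gluing class, so (3) implies (1). By Theorem \ref{thm:semi}, (1) implies (2).

Suppose (3) fails for $W\otimes_{\Sigma_n}i^{\square n}$, where $i:X\to Y$ is a monomorphism. For any map $e$ of complexes, write
\[
g(e)=W\otimes_{\Sigma_n}e^{\square n}:P(e)\longrightarrow P'(e).
\]
Whether $g(i)$ is a monomorphism depends only on the underlying graded objects. So we may assume that $W$, $X$ and $Y$ have zero differential. Then $\ker g(i)$ is nonzero with zero differential, and hence is not acyclic.

Let $D$ be the contractible complex $\one\xrightarrow{\id}\one$ in degrees $1,0$, and let $D'$ be the same complex in degrees $2,1$. Let $u:D\to D'$ be the chain map which is the identity in degree $1$. Define an operad $\sO$ with colors $x,y,z$ as follows. Besides identities it has $\sO\binom{y}{x}=\one$ and, for $\uc\in\{x,y\}^n$,
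\[
\sO\tbinom{z}{\uc}=\begin{cases}D\otimes W&\text{if }\uc=(y,\dots,y),\\ D'\otimes W&\text{otherwise.}\end{cases}
\]
Permutations act through $W$. Composing an input of color $y$ with the operation $x\to y$ acts by $u\otimes W$ on the entry $D\otimes W$, and by the identity on the entries $D'\otimes W$. There are no other nontrivial composites.

The free algebra on $(A_x,A_y,A_z)$ is $(A_x,\,A_x\oplus A_y,\,A_z\oplus N)$, where $N$ is a direct sum of complexes of the form $D\otimes(-)$ or $D'\otimes(-)$. Since $N$ is contractible, $\sO\circ-$ preserves weak equivalences.

An $\sO$-algebra consists of a map $e:A_x\to A_y$ and a map $L(e)\to A_z$, where $L(e)$ is the pushout of
\[
D'\otimes P(e)\xleftarrow{\;u\otimes\id\;}D\otimes P(e)\xrightarrow{\;\id\otimes g(e)\;}D\otimes P'(e).
\]
Indeed, the operations with at least one input $x$ assemble over the punctured cube to a map out of $D'\otimes P(e)$. The kernel of $u$ is $\one$ in degree $0$, so there is an exact sequence
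\[
0\to\ker g(e)\to D\otimes P(e)\to\bigl(D'\otimes P(e)\bigr)\oplus\bigl(D\otimes P'(e)\bigr)\to L(e)\to0 .
\]
The two middle terms are contractible. Hence $H_kL(e)\cong H_{k-2}\ker g(e)$.

The functor $e\mapsto(e,L(e))$ is left adjoint to the forgetful functor from $\Alg(\sO)$ to the arrow category of $\M$. Give the latter the projective model structure, whose cofibrant objects are the monomorphisms. If $\sO$ were semi-admissible, then by (S2) the functor $L$ would preserve weak equivalences between monomorphisms. Let $i'$ be the inclusion of $X$ into the mapping cylinder of $i$. There is a weak equivalence $i'\to i$. Since $i'$ is degreewise split, $g(i')$ is a monomorphism and $L(i')$ is acyclic. But $L(i)$ is not acyclic. So (2) fails.
\end{proof}

\begin{example}
Condition (3) does fail for a known tensor category; see \cite{venkatesh}. Let $k$ be a field of characteristic $2$, and let $\cA$ be the category of modules over $H=k[\delta]/(\delta^2)$. Tensor over $k$, with $\delta$ acting as a derivation and with symmetry
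\[
a\otimes b\longmapsto b\otimes a+\delta b\otimes\delta a .
\]
Let $i:k\to H$ be the inclusion of $k\delta$. The symmetry sends $1\otimes1$ to $1\otimes1+\delta\otimes\delta$, so $\delta\otimes\delta$ vanishes in $\Sym^2H$. Thus $\Sym^2(i):k\to\Sym^2H$ is zero. By \eqref{eq:Q}, it is the composite of a monomorphism and $\one\otimes_{\Sigma_2}i^{\square2}$. This last map is therefore not a monomorphism.

So in a combinatorial monoidal model category with all objects cofibrant, there is a $3$-colored operad which is not semi-admissible although its free algebra functor preserves all weak equivalences.
\end{example}

\subsection{Preservation}

\begin{theorem}\label{thm:counter}
There is a left proper combinatorial monoidal model category $\M$ with cofibrant unit, satisfying Convention \ref{conv} and $(\spadesuit)$, together with a set $\C$ and a monoid $R$ in $\M$, such that:
\begin{enumerate}
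\item $\LM$ is a monoidal model category;
\item $R\otimes-$ preserves local equivalences between cofibrant objects;
\item $L_\C$ does not preserve $R$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$ be a field, and let $\cA$ be the category of linear maps $V\to V'$ with the objectwise tensor product. Put
\[
N_0=N_3=(k\xrightarrow{\id}k),\qquad N_1=N_2=0,\qquad N_4=(0\to k),\qquad N_5=(k\to0),
\]
and $\rho_d=\Hom(N_d,-)$. Thus $\rho_0=\rho_3$ is the source, $\rho_4$ is the target, and $\rho_5$ is the kernel. For $d\in\{0,3,4,5\}$ and linear maps $E\to\rho_dX$ and $E\to E'$, inspection gives
\begin{equation}\label{eq:rho}
\rho_d\bigl(X\amalg_{N_d\otimes E}(N_d\otimes E')\bigr)\cong\rho_dX\amalg_EE'.
\end{equation}
Let $\mathcal L_d$ consist of the pushouts of maps $N_d\otimes(E\to E')$, and let $\mathcal R_d$ consist of the maps inverted by $\rho_d$. These classes form an orthogonal factorization system on $\cA$ for each $d$. Orthogonality holds by adjunction, and \eqref{eq:rho} gives the factorization of $X\to Y$ on taking $E=\rho_dX$ and $E'=\rho_dY$.

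Let $\M$ be the category of objects of $\cA$ graded by $\{0,\dots,5\}$, with the graded tensor product truncated above degree $5$. Take the cofibrations and weak equivalences to be the maps that lie in $\mathcal L_d$ and $\mathcal R_d$, respectively, in each degree $d$. Take all maps as fibrations. This is a combinatorial model structure, with generating cofibrations $0\to N_d$ and $N_d\to0$ placed in degree $d$. It is left proper by \eqref{eq:rho}. Its trivial cofibrations are isomorphisms, so $(\spadesuit)$ holds and every operad is admissible. The unit is $N_0$ in degree $0$, which is cofibrant. The pushout product of two generators in degrees at least $3$ is the identity of $0$. That of generators in degrees $0$ and $d$ is a map $N_d\otimes(E\to E')$ in degree $d$. So the pushout product axiom holds.

Let $\C$ consist of $0\to N_3$ in degree $3$ and $0\to N_4$ in degree $4$. All maps between cofibrant objects are cofibrations, so their constant cosimplicial objects are resolutions. Hence the mapping space from $N_d$ in degree $d$ to $X$ is the discrete set $\rho_dX_d$. The local objects are thus those with $\rho_3X_3=\rho_4X_4=0$. It follows that $\LM$ is obtained by changing the model structure in degrees $d=3,4$, so that every map is a weak equivalence and the fibrations are $\mathcal R_d$. The computation of pushout products above proves (1). A map is a local equivalence exactly when it induces isomorphisms on $\rho_0X_0$ and $\rho_5X_5$.

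Let $R$ be the truncated polynomial algebra on a generator of degree $1$, so that $R_d=N_0$ for all $d$. An $R$-module is a sequence $X_0\to\cdots\to X_5$ in $\cA$, and $(R\otimes X)_d=\bigoplus_{e\leq d}X_e$. If $X$ is cofibrant, then $X_e$ is a sum of copies of $N_e$. Since $\rho_5N_e=0$ for $e<5$, we get
\[
\rho_0(R\otimes X)_0=\rho_0X_0,\qquad\rho_5(R\otimes X)_5=\rho_5X_5.
\]
This proves (2).

The free module on $N_3$ in degree $3$ is $(0,0,0,N_3,N_3,N_3)$. Attach the cell $N_4\to0$ along the inclusion $N_4\subset N_3$ in degree $4$. The result is the cofibrant module
\[
E=(0,0,0,N_3,N_5,N_5).
\]
Let $\widetilde E$ be a module weakly equivalent to a local object. As $E$ is a quotient of the free module above, module maps $E\to\widetilde E$ form a subspace of $\rho_3\widetilde E_3=0$. The zero map is not a local equivalence, because $\rho_5E_5=k$. This proves (3).
\end{proof}

\begin{remark}
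In particular, the implication of Batanin and White recalled in the introduction cannot be reversed in general. Every operad is admissible in this example, although $\dia$ fails by Theorem \ref{thm:pres}. So the equivalence of (1) and (2) in Theorem \ref{thm:sharp} does not extend to all monoidal model categories.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Spaces, Spectra, and Modules}

\begin{proposition}\label{prop:examples}
Condition $\dia$ holds in the following model categories and in all of their left Bousfield localizations.
\begin{enumerate}
\item Simplicial presheaves on a small category, pointed or not, with the projective or injective model structure and the smash or cartesian product.
\item Chain complexes and simplicial modules over any commutative ring, with the projective model structure.
\item Symmetric spectra of simplicial sets, with the projective, flat, positive, or positive flat stable model structure.
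\item Compactly generated weak Hausdorff spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1)--(3) the monomorphisms form a gluing class. For complexes and simplicial modules this follows from long exact sequences and exactness of filtered colimits. In the other cases, the monomorphisms are the cofibrations of an injective model structure with the same weak equivalences; see \cite[Section 5.3]{hss} for spectra. It remains to show that symmetric cells are monomorphisms.

In (1), evaluate at an object and a simplicial degree. In (2), forget the differential or evaluate at a simplicial degree. In (3), evaluate at a simplicial degree, which gives modules over a commutative monoid in symmetric sequences of pointed sets. These functors are strong symmetric monoidal, preserve colimits, and jointly detect monomorphisms. They take each generating cofibration to a coproduct inclusion. In (3) this is because an injection of pointed $\Sigma_m$-sets is a coproduct inclusion. So they take every relative cell complex to a coproduct inclusion $i:X\to X\amalg Z$.

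For such a map, $i^{\square n}$ is $\Sigma_n$-equivariantly a coproduct inclusion with complement $Z^{\otimes n}$. Hence $W\otimes_{\Sigma_n}i^{\square n}$ is a coproduct inclusion, and so a monomorphism. Passing to retracts gives the claim for all cofibrations.

In (4), the closed Hurewicz cofibrations form a gluing class, and every space is small relative to them. If $i$ is one, then $i^{\square n}$ is a $\Sigma_n$-equivariant one \cite[Lemma A.4]{may}. So every symmetric cell is a closed Hurewicz cofibration.
\end{proof}

Convention \ref{conv} holds in all of these examples. So Theorems \ref{thm:semi}, \ref{thm:full} and \ref{thm:pres} apply to every colored operad in them.

\subsection{Chain Complexes}

Let $R$ be a commutative ring, and let $\Ch(R)$ be the category of unbounded complexes with the projective model structure. Write $\Sigma_{\uc}\subseteq\Sigma_n$ for the stabilizer of a profile $\uc=(c_1,\dots,c_n)$. A module over a finite group is \emph{cohomologically trivial} if all Tate cohomology groups of all subgroups vanish on it.

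\begin{theorem}\label{thm:chain}
Let $\sO$ be a $\fC$-colored operad in $\Ch(R)$.
\begin{enumerate}
\item Suppose each entry of $\sO$ is bounded below. Then $\sO$ is semi-admissible if and only if, for all $(\uc;d)$ and all cofibrant $X\in\Ch(R)^{\fC}$, the map from the homotopy orbits to the orbits of $\Sigma_{\uc}$ acting on
\[
\sO\tbinom{d}{\uc}\otimes X_{c_1}\otimes\cdots\otimes X_{c_n}
\]
is a quasi-isomorphism.
\item Suppose $\sO$ has zero differential. Then $\sO$ is semi-admissible if and only if each $\sO\binom{d}{\uc}$ is a cohomologically trivial $\Sigma_{\uc}$-module in each degree.
\item If $R$ is a field, an operad with zero differential is semi-admissible if and only if it is $\Sigma$-cofibrant.
\end{enumerate}
\end{theorem}

Part (3) is a converse, for these operads, to the theorem that $\Sigma$-cofibrant operads are semi-admissible \cite[Theorem 6.3.1]{wy}. The proof requires two lemmas. For a complex $W$ of $R[\Sigma_n]$-modules put $P_W(V)=W\otimes_{\Sigma_n}V^{\otimes n}$. Call a functor \emph{homotopical} if it preserves quasi-isomorphisms between cofibrant complexes. Call a complex \emph{finite} if it is bounded and degreewise finitely generated free. Every cofibrant complex is a retract of a filtered colimit of finite ones.

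\begin{lemma}\label{lem:period}
Let $Z$ be an acyclic, bounded below complex of $R[\Sigma_n]$-modules. If $P_Z$ is homotopical, then $P_Z(V)$ is acyclic for every cofibrant $V$.
\end{lemma}

\begin{proof}
For positive integers $m_1,\dots,m_r$ with sum $n$, put
\[
\Phi(V_1,\dots,V_r)=Z\otimes_{\Sigma_{m_1}\times\cdots\times\Sigma_{m_r}}V_1^{\otimes m_1}\otimes\cdots\otimes V_r^{\otimes m_r}.
\]
This is a natural retract of $P_Z(V_1\oplus\cdots\oplus V_r)$, so it is homotopical. We show by descending induction on $r$ that it is acyclic for finite $V_1,\dots,V_r$. The case $r=1$ then gives the lemma. The case $r=n$ holds because $Z$ is acyclic.

If $r<n$, we may assume $m=m_1\geq2$. Fix $V_2,\dots,V_r$ and write $\Phi(V)$ for the resulting functor of $V=V_1$. The cone $CV$ contains $V$ as a degreewise summand, with quotient $V[1]$. Filter $\Phi(CV)$ by the number $q$ of factors outside $V$. The quotients for $q=0$ and $q=m$ are $\Phi(V)$ and $\Phi(V[1])$. Those for $0<q<m$ are values of functors of the same kind in $r+1$ variables, and so are acyclic. Also $\Phi(CV)$ is acyclic, because $\Phi$ is homotopical and $\Phi(0)=0$. Thus $H_k\Phi(V[1])\cong H_{k-1}\Phi(V)$, and applying this twice gives
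\[
H_k\Phi(V[2])\cong H_{k-2}\Phi(V).
\]
On the other hand $\Phi(V[2])\cong\Phi(V)[2m]$, since $\Sigma_m$ acts trivially on $R[2]^{\otimes m}$. So the homology of $\Phi(V)$ is periodic with period $2m-2>0$. It is also bounded below, and therefore vanishes.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $T=(\Z^n)^{\otimes n}$, with $\Sigma_n$ permuting the factors. A $\Sigma_n$-module $W$ with $H_k(\Sigma_n;W\otimes_\Z T)=0$ for all $k>0$ is cohomologically trivial.
\end{lemma}

\begin{proof}
The integral Schur algebra $S=\End_{\Sigma_n}(T)$ has finite global dimension \cite{ab,donkin}. Let $H\subseteq\Sigma_n$ be a subgroup and $N=\Z[\Sigma_n/H]$. Choose a finite resolution of the $S$-module $\Hom_{\Sigma_n}(T,N)$ by finitely generated projectives. It arises by applying $\Hom_{\Sigma_n}(T,-)$ to a complex
\[
0\to N_m\to\cdots\to N_0\to N\to0
\]
in which each $N_i$ is a summand of a finite sum of copies of $T$. This complex is exact, because $\Z[\Sigma_n]$ is a summand of $T$. Its terms are free abelian groups, so it stays exact after tensoring with $W$. By dimension shifting,
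\[
H_k(H;W)=H_k(\Sigma_n;W\otimes_\Z N)=0\qquad\text{for }k>m.
\]
A module is cohomologically trivial as soon as, for each Sylow subgroup, two consecutive Tate cohomology groups vanish \cite[Section VI.8]{brown}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The complex $(\sO\circ X)_d$ is the direct sum, over orbits of profiles, of
\[
\sO\tbinom{d}{\uc}\otimes_{\Sigma_{\uc}}X_{c_1}\otimes\cdots\otimes X_{c_n}.
\]
Let $W$ be induced from $\sO\binom{d}{\uc}$ along $\Sigma_{\uc}\subseteq\Sigma_n$. The displayed summand is a natural retract of $P_W(\bigoplus_eX_e)$, and it equals $P_W(V)$ when all $X_e=V$. The same holds for homotopy orbits. By Theorem \ref{thm:semi}, $\sO$ is therefore semi-admissible if and only if all the functors $P_W$ are homotopical.

(1) Let $E\to R$ be a free resolution over $R[\Sigma_n]$. Then $P_{W\otimes E}(V)$ is the complex of homotopy orbits of $W\otimes V^{\otimes n}$, so $P_{W\otimes E}$ is homotopical. If $P_{W\otimes E}\to P_W$ is a quasi-isomorphism on cofibrant complexes, then $P_W$ is homotopical too. The converse is Lemma \ref{lem:period}, applied to the cone $Z$ of $W\otimes E\to W$.

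(2) We may treat each degree of $W$ separately, so assume $W$ is a module. It is cohomologically trivial if and only if the $\Sigma_{\uc}$-module from which it is induced is so. If $P_W$ is homotopical, take $V=R^n$ in the proof of (1). This gives the hypothesis of Lemma \ref{lem:schur}.

Conversely, let $W$ be cohomologically trivial. Equivalently, it has finite projective dimension over $\Z[\Sigma_n]$ \cite[Section VI.8]{brown}. Then $W\otimes_\Z L$ is cohomologically trivial for each $\Z$-free module $L$. For finite $V$, the complex $W\otimes V^{\otimes n}$ is bounded and has terms of this form. So its orbits and homotopy orbits agree. The same follows for all cofibrant $V$, and $P_W$ is homotopical.

(3) Over a field, a representation of a finite group is cohomologically trivial if and only if it is projective. Indeed, in characteristic $p$ the vanishing of $H_1$ makes it free over a Sylow $p$-subgroup. A complex with zero differential is cofibrant if and only if it is degreewise projective.
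\end{proof}

The last result extends the preservation theorem of \cite[Section 8.1]{wy} for unbounded complexes, from fields of characteristic zero to all commutative rings.

\begin{corollary}
Let $\sO$ be a semi-admissible colored operad in $\Ch(R)$ whose entries are bounded below. Every left Bousfield localization of $\Ch(R)$ that commutes with suspension preserves $\sO$-algebras.
\end{corollary}

\begin{proof}
The local equivalences are closed under shifts and homotopy colimits. Every complex is built from shifts of $R$ by homotopy colimits, so they are also closed under derived tensor product with any complex. By Theorem \ref{thm:chain}(1), the value of $\sO\circ-$ on a cofibrant object is a direct sum of homotopy orbits of derived tensor products. Hence $\sO\circ-$ preserves local equivalences between cofibrant objects, and Theorem \ref{thm:pres} applies.
\end{proof}

\end{document}
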